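\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\HH{\mathbb{H}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\G{\mathcal{G}}\def\M{\mathcal{M}}
\def\N{\mathcal{N}}\def\U{\mathcal{U}}\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}
\def\cZ{\mathcal{Z}}\def\cL{\mathcal{L}}\def\O{\mathcal{O}}\def\K{\mathcal{K}}
\def\tG{{\widetilde{\mathcal{G}}}}\def\tK{{\widetilde{K}}}\def\tH{{\widetilde{H}}}
\def\fa{\mathfrak{a}}\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}
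\def\fk{\mathfrak{k}}\def\fr{\mathfrak{r}}\def\fM{\mathfrak{M}}
\def\rC{\mathrm{C}}\def\rD{\mathrm{D}}
\def\Obs{\mathrm{Obs}}\def\Dol{\mathrm{Dol}}\def\dEll{\widehat{\mathrm{Ell}}{}}
\def\Map{\mathsf{Map}}\def\SL{\mathrm{SL}}\def\Lie{\mathrm{Lie}}\def\pt{\mathrm{pt}}
\def\pr{\mathrm{pr}}

\begin{document}

\title[Localization and equivariant elliptic cohomology]{Supersymmetric localization for the gauged sigma model and equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $Q$-cohomology of the space of all smooth fields of the $\mathcal N=(0,1)$ gauged sigma model on a torus. For every compact Lie group $G$, it is the hypercohomology of the complex analytic equivariant elliptic cohomology sheaf of the target over the moduli of flat $G$-bundles. This proves the localization conjecture of Berwick-Evans and Tripathy in a derived form. The underived form fails already for $G=U(1)$. We also prove a version that is local on the space of connections, and extend both results to all Chern--Simons levels.
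\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Segal and Stolz--Teichner have proposed that 2-dimensional supersymmetric field theories are cocycles for elliptic cohomology. Berwick-Evans and Tripathy~\cite{BET} gave equivariant evidence for this over~$\C$. Their main theorem \cite[Theorem~1.6]{BET} identifies a sheaf of functions on certain fields of the gauged sigma model with the de~Rham model $\dEll_G(M)$ of~\cite{BET0} for Grojnowski's equivariant elliptic cohomology~\cite{Groj}.

Two restrictions are built into that theorem. Only \emph{inertia fields} are allowed, meaning flat bundles with covariantly constant sections. Only \emph{analytic} functions are allowed, meaning those that obey a prescribed rule when the flat bundle is deformed. The justification offered for the first restriction is the following informal statement.

\begin{conj}[{\cite[Conjecture~2.19]{BET}}]\label{conj}
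Restriction from all fields to the zeros of $Q^2$ induces an isomorphism on the $Q$-cohomology of gauge-invariant, $Q^2$-invariant functions.
\end{conj}

In this paper we remove both restrictions. We allow all bundles, all connections and all sections, and impose no condition on the dependence on the connection. The resulting complex computes the \emph{derived} global sections of $\dEll_G(M)$.

\subsection*{Earlier work}
Berwick-Evans proved Conjecture~\ref{conj} for the trivial group~\cite{BE}, following the loop space theorem of Jones and Petrack~\cite{JP}. Rezk~\cite{Rezk} proposed to obtain equivariant elliptic cohomology from the Borel cohomology of extended gauge groups, and related this to the work of Etingof and Frenkel~\cite{EF}. Spong carried out the proposal for tori, using finite subcomplexes of the double loop space~\cite{Spong1}. For general $G$ he constructs a system of sheaves indexed by the compact abelian groups of bundle automorphisms, with a localization theorem for each such group~\cite{Spong2}. There are algebraic models built from quasi-constant maps and from semistable bundles, due to Sibilla--Tomasini~\cite{ST} and Bouaziz--Khan~\cite{BK}. To our knowledge, the complex of functions on all gauged fields has not been computed before for any group of positive dimension.

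\subsection*{Main construction: Two complexes of observables}
Let $\Theta$ be either an open subset of the upper half plane $\HH$ or a single point of it. Put
$$
\fM:=\Theta\times\mathcal C^2[G],\qquad \mathcal C^2[G]:=\mathrm{Hom}(\Z^2,G)/G_0 .
$$
In~\S\ref{sec:fields} we define a commutative differential graded algebra (cdga) $\Obs_G(M)$. It consists of the gauge-invariant, $Q^2$-invariant functions of an arbitrary superconnection and an arbitrary section, holomorphic in $\tau\in\Theta$. This is the complex on the source side of Conjecture~\ref{conj}, written in components.

We also treat the constrained gauge multiplet that is customary in physics. Its observables form a sheaf of cdgas $\Obs^{\rm c}_G(M)$ on the space $\X$ of pairs $(\tau,A)$, where $A$ is a connection up to gauge transformations and translations. The flat connections form a closed subset $\fM\subset\X$. Both complexes restrict to a Dolbeault resolution $\Dol_G(M)$ of $\dEll_G(M)$, constructed in~\S\ref{sec:sectors}.

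\subsection*{Results I: The $Q$-cohomology of all fields}

\begin{thm}\label{thm:global}
For every compact Lie group $G$ and $G$-manifold $M$, restriction is a quasi-isomorphism of cdgas
$$
\Obs_G(M)\longrightarrow\Gamma(\fM;\Dol_G(M))\simeq\R\Gamma(\fM;\dEll_G(M)).
$$
It is natural in $\Theta$, $G$ and $M$, and compatible with the action of $\SL_2(\Z)\times\pi_0(G)$.
\end{thm}

Taking $\Theta=\HH$ and homotopy fixed points for $\SL_2(\Z)\times\pi_0(G)$ gives the derived global sections over the moduli stack $\mathsf{Bun}_G(\mathcal E)$ of~\cite{BET}.

\begin{rmk}
The passage to derived sections is necessary. Take $G=U(1)$, $M=\pt$ and $\Theta=\{\tau\}$. Then $\fM$ is an elliptic curve and $\dEll_G(M)=\O[\beta^{\pm1}]$. By Theorem~\ref{thm:global}, the $Q$-cohomology in each odd degree is $H^1(\fM;\O)=\C$. All functions on the corresponding inertia fields are even \cite[\S8.2]{BET}. So Conjecture~\ref{conj} is false if its target is read as the functions, analytic or not, on those inertia fields.
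\end{rmk}

\subsection*{Results II: Localization on the space of connections}

\begin{thm}\label{thm:local}
For every open subset $U\subset\X$, restriction is a quasi-isomorphism of cdgas
$$
\Obs^{\rm c}_G(M)(U)\longrightarrow\Gamma(U\cap\fM;\Dol_G(M))\simeq\R\Gamma(U\cap\fM;\dEll_G(M)),
$$
with the same naturality and equivariance.
\end{thm}

Thus the sheaf $\Obs^{\rm c}_G(M)$ is acyclic away from the flat connections, and along them it is quasi-isomorphic to $\dEll_G(M)$. The analytic condition of~\cite{BET} is recovered, up to quasi-isomorphism, from the equation $Q\alpha=0$.

\subsection*{Results III: Anomalies}
The observables of an anomalous theory are sections of a line bundle over the space of connections. Definition~\ref{defn:twist} isolates a class of such bundles, called \emph{twists}. It contains the Chern--Simons bundle of every level in $H^4(BG;\Z)$.

\begin{thm}\label{thm:twist}
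The maps in Theorems~\ref{thm:global} and~\ref{thm:local} remain quasi-isomorphisms when all complexes take values in a twist $\cL$.
\end{thm}

All these results are over $\C$. We make no claim about the integral statement \cite[Conjecture~1.2]{BET}.

\subsection*{Outline}
Section~\ref{sec:motivation} translates superfields into differential forms, and~\S\ref{sec:fields} gives the definitions. Section~\ref{sec:sectors} constructs $\Dol_G(M)$. The main step is in~\S\ref{sec:reduction}, where an explicit homotopy replaces the gauge group by a compact stabilizer. Theorems~\ref{thm:global} and~\ref{thm:local} are proved in~\S\ref{sec:proofs}, and Theorem~\ref{thm:twist} in~\S\ref{sec:twists}. Appendix~\ref{app} contains the facts we need about slices and soft sheaves.

\subsection*{Notation and conventions}
We write $G_0$ for the identity component of $G$, $T=\R^2/\Z^2$, and $v_\tau=\partial_1-\tau\partial_2$. The vector field $v_\tau$ is a multiple of $\partial_{\bar z}$ for $z=\tau x_1+x_2$. As in~\cite{BET}, we assume that $M$ embeds equivariantly in a finite-dimensional orthogonal representation $V$; Corollary~\ref{cor:anyM} removes this assumption. Unlike~\cite{BET}, we impose no growth condition at the cusp. Mapping spaces carry the $C^\infty$ topology. Differential forms are complex valued, and are smooth in the sense of~\cite{KM}. Brackets of operators are graded commutators.

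\section{Motivation: Superfields and the Cartan model}\label{sec:motivation}

This section explains the definitions of~\S\ref{sec:fields}. It is not used in the proofs.

A field on the super torus $T\times\R^{0|1}$ is a $G$-bundle with connection and an equivariant map to $M$. In the Wess--Zumino gauge these take the form
$$
A+\theta\Psi+\theta d\theta\,X,\qquad \phi+\theta\psi .
$$
We take $A$ to be an ordinary real connection, as in \cite[\S2]{BET}. The pair $(\Psi,\psi)$ is an odd tangent vector at $(A,\phi)$, and $X$ lies in the complexified Lie algebra of the gauge group. In the dictionary of \cite[Appendix~B]{BET}, functions of these fields are differential forms in $(A,\phi)$ that depend holomorphically on $X$, and $\partial_\theta$ acts by the Cartan differential $d-\iota_X$. The supersymmetry $Q=\partial_\theta+\theta\partial_{\bar z}$ therefore acts by $d-\iota_\xi$, where $\xi=\partial_{\bar z}+X$. Following~\cite{EF,Rezk}, we view $\xi$ both as a $\bar\partial$-operator and as an element of a complexified extended gauge algebra.

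Here $\xi$ is independent of $A$. The usual $(0,1)$ gauge multiplet is obtained by requiring $\xi$ to be the $(0,1)$ part of $A$. This removes $X$ and half of $\Psi$, leaving a gaugino $\lambda$. Up to constants,
$$
QA_{\bar z}=0,\quad QA_z=\lambda,\quad Q\lambda=F_A,\quad Q\phi=\psi,\quad Q\psi=\nabla_{\bar z}\phi .
$$
Functions of $(A,\lambda)$ are then $(0,\bullet)$-forms on the space of $\bar\partial$-operators. The pair $(\bar\xi,d\bar\xi)$ behaves like the conjugate scalar multiplet in Witten's topological gauge theory~\cite{Witten}.

\section{Classical fields and $Q$-cohomology}\label{sec:fields}

\subsection{Fields and their symmetries}
A \emph{marking} of a principal $G$-bundle $P\to T$ is a point in the fiber of $P/G_0$ over $0$. The group $\pi_0(G)$ acts by changing the marking. Fix a marked bundle $P$, and let $\G$ be the group of gauge transformations that act trivially on $P/G_0$.

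The torus $T':=\R^2/|\pi_0(G)|\Z^2$ acts on the covering space $P/G_0\to T$ by path lifting. Let $\tG$ be the group of pairs $(t,g)$, where $t\in T'$ and $g$ is a $G$-equivariant diffeomorphism of $P$ inducing $t$ on $P/G_0$. There is an exact sequence
$$
1\to\G\to\tG\to T'\to1 .
$$
The Lie algebra $\fa$ of $\tG$ consists of the $G$-invariant vector fields on $P$ that cover a constant vector field on $T$.

A connection is a pair $A=(A_1,A_2)$ in $\fa$ covering $(\partial_1,\partial_2)$. It is flat when $[A_1,A_2]=0$. Let $\A$ be the space of connections, and put
$$
\M:=\Map_G(P,M),\qquad \B:=\{\xi\in\fa_\C\mid \xi\text{ covers }v_\tau\text{ for some }\tau\in\Theta\}.
$$
The space $\B$ is open in a complex affine space. The formula $\xi=A_1-\tau A_2$ gives a diffeomorphism $\B\simeq\Theta\times\A$, and we write $A(\xi)$ for the connection underlying $\xi$.

The group $\tG$ acts on all these spaces, and it acts holomorphically on $\B$. We write $\eta^\#$ for the vector field generated by $\eta\in\fa$, and extend this $\C$-linearly to $\eta\in\fa_\C$. For real $\eta$ its value is $-[\eta,\xi]$ at $\xi\in\B$ and $-d\phi(\eta)$ at $\phi\in\M$.

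A point $y$ of $\A$ or of $\A\times\M$ is \emph{homogeneous} if $\G y=\tG y$. Flat connections are homogeneous, since the flows of $A_1$ and $A_2$ preserve them.

\begin{lem}\label{lem:stab}
Let $y$ be homogeneous, with stabilizers $K\subset\G$ and $\tK\subset\tG$. Then $\tK$ is a compact Lie group and $\tG=\G\tK$. The Lie algebra $\tilde\fk$ contains a flat connection $(B_1,B_2)$, and $\B\cap\tilde\fk_\C$ is biholomorphic to $\Theta\times\fk_\C$.
\end{lem}

\begin{proof}
The connection of $y$ and a bi-invariant metric on $G$ determine a metric on $P$. The group $\tK$ is closed in $T'\times\mathrm{Isom}(P)$, so it is a compact Lie group. It surjects onto $T'$ by homogeneity. As $\tilde\fk$ is reductive, its center surjects onto $\R^2$. Choose central lifts $B_1,B_2$ of $\partial_1,\partial_2$. The biholomorphism is $(\tau,Y)\mapsto B_1-\tau B_2+Y$.
\end{proof}

\subsection{The complexes}
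Let $\Gamma$ be either $\tG$ or a group $\tK$ as above, and set $\B_\Gamma:=\B\cap\Lie(\Gamma)_\C$. Let $\Y$ be a $\Gamma$-manifold and $\U\subset\B_\Gamma\times\Y$ an invariant open set. Consider the involutive subbundle
$$
E:=\ker(d\xi)=T^{0,1}\B_\Gamma\oplus T_\C\Y\subset T_\C\U .
$$
Let $\Omega^k_E(\U)$ be the space of smooth alternating $k$-forms on $E$, with differential $d_E=\bar\partial+d_\Y$. Define a complex vector field $s$ by $s(\xi,y):=\xi^\#(\xi,y)$. We have
\begin{equation}\label{eq:s}
d\xi(s)=-[\xi,\xi]=0,\qquad d\bar\xi(s)=-[\xi,\bar\xi]=(\bar\tau-\tau)[A_1,A_2],
\end{equation}
where $A=A(\xi)$. In particular $s$ is a section of $E$.

\begin{defn}
With $|\beta|=-2$, set
$$
\rD^n_\Gamma(\U):=\prod_{k-2j=n}\Omega^k_E(\U)^\Gamma\beta^j,\qquad Q:=d_E-\beta^{-1}\iota_s .
$$
Let $\rC_\Gamma(\U)\subset\rD_\Gamma(\U)$ be the subalgebra of forms that contain no $d\bar\xi$ and are holomorphic in $\xi$. It is preserved by $Q$.
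\end{defn}

As in~\cite{JP}, we take the product over all form degrees. We set $\beta=1$ in proofs.

\begin{lem}\label{lem:Q2}
The operator $Q$ squares to zero on $\rD_\Gamma(\U)$. When $\Gamma=\tG$, a $\G$-invariant form is killed by $Q^2$ if and only if it is $\tG$-invariant.
\end{lem}

\begin{proof}
We have $Q^2=-L_s$. At a point where $\xi=\xi_0$, the vector field $s-\xi_0^\#=(\xi-\xi_0)^\#$ vanishes, and so do its derivatives along $E$. Hence $L_s\alpha=L_{\xi_0^\#}\alpha$ at that point, which proves the first claim. On $\G$-invariant forms, $L_s$ is therefore the action of $v_\tau\in\Lie(T')_\C$. Since $\tau\notin\R$, this element acts by a nonzero scalar on every nontrivial character of $T'$. Fourier expansion gives the second claim.
\end{proof}

\begin{defn}
With $P$ running over the isomorphism classes of marked bundles, define
$$
\Obs_G(M):=\prod_P\rC_\tG(\B\times\A\times\M),\qquad \X:=\coprod_P\B/\tG .
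$$
For $U\subset\X$ open with preimages $U_P\subset\B$, define $\Obs^{\rm c}_G(M)(U):=\prod_P\rD_\tG(U_P\times\M)$.
\end{defn}

Restricting along $\Delta\colon\xi\mapsto(\xi,A(\xi))$ imposes the constraint, and gives a map of cdgas
\begin{equation}\label{eq:constraint}
\Obs_G(M)\longrightarrow\Obs^{\rm c}_G(M)(\X).
\end{equation}

An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ acts on $T$ by $\sigma=(\gamma^{-1})^{t}$, and $\sigma_*v_\tau=(c\tau+d)v_{\gamma\tau}$. It acts on the complexes by pushing fields forward along $\sigma$, together with
$$
\xi\mapsto\sigma_*\xi/(c\tau+d),\qquad\beta\mapsto\beta/(c\tau+d).
$$
On holonomies this is $(h_1,h_2)\mapsto(h_1^ah_2^b,h_1^ch_2^d)$, which fixes our convention for the action on $\mathcal C^2[G]$. The comparison maps in this paper are inclusions and restrictions. They therefore commute with this action, with changes of marking, and with the maps induced by homomorphisms of groups and equivariant maps of targets.

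\subsection{Three basic lemmas}

\begin{lem}\label{lem:homotopy}
A smooth equivariant map $\U\to\U'$ over $\B_\Gamma$ induces a map of cdgas $\rD_\Gamma(\U')\to\rD_\Gamma(\U)$. A smooth equivariant homotopy over $\B_\Gamma$ induces a chain homotopy. The same holds for $\rC_\Gamma$ if the maps and homotopies do not depend on $\xi$.
\end{lem}

\begin{proof}
Such maps preserve $E=\ker(d\xi)$ and $s$. The usual homotopy operator, integration over $[0,1]$, preserves invariance and anticommutes with $\iota_s$.
\end{proof}

An invariant tubular neighborhood of $M$ in $V$ deformation retracts onto $M$. By Lemma~\ref{lem:homotopy}, replacing $M$ by it changes none of our complexes or stalks up to quasi-isomorphism. \emph{In the proofs we may therefore assume that $M$ is open in $V$.} Then $\M$ is open in the Fr\'echet space $\Map_G(P,V)$.

The next lemma is the standard device of equivariant localization~\cite{BV,JP}.

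\begin{lem}\label{lem:contract}
Suppose there is an invariant $1$-form $\mu$ on $\U$ with $\iota_s\mu=1$. Then $\rD_\Gamma(\U)$ has a contracting homotopy given by multiplication by a form, and so does $\rC_\Gamma(\U)$ if it contains $\mu$. When $\Y=\M$, such a $\mu\in\rD_\Gamma(\U)$ exists whenever $s$ has no zeros on $\U$.
\end{lem}

\begin{proof}
The closed element $Q\mu=-1+d_E\mu$ is invertible, because we take the product over form degrees. The form $\omega=\mu(Q\mu)^{-1}$ satisfies $Q\omega=1$, so $[Q,\omega]=\mathrm{id}$. For the last claim take $\mu=\langle-,s\rangle/\|s\|^2$, using the hermitian extension of the invariant $L^2$ metric on $\Theta\times\A\times\M$.
\end{proof}

\begin{lem}\label{lem:dolbeault}
Let $\Gamma$ be compact, $W\subset\B_\Gamma$ an invariant Stein open set, and $\Y$ finite-dimensional. Then $\rC_\Gamma(W\times\Y)\to\rD_\Gamma(W\times\Y)$ is a quasi-isomorphism.
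\end{lem}

\begin{proof}
The Dolbeault complex of $W$ is exact in positive degrees. It stays so after taking the completed tensor product with the nuclear Fr\'echet space $\Omega(\Y)$, and after taking $\Gamma$-invariants. The only part of $Q$ that raises the Dolbeault degree is $\bar\partial$.

Suppose that $Q\alpha\in\rC_\Gamma$, and let $\alpha_q$ be the component of $\alpha$ of top Dolbeault degree. Then $\bar\partial\alpha_q=0$. If $q>0$, write $\alpha_q=\bar\partial\alpha'$ and replace $\alpha$ by $\alpha-Q\alpha'$. After finitely many steps $q=0$, and then $\alpha\in\rC_\Gamma$. So $\rD_\Gamma/\rC_\Gamma$ is acyclic.
\end{proof}

\section{Twisted sectors and a Dolbeault model}\label{sec:sectors}

For a homomorphism $h\colon\Z^2\to G$, let $H=G_0^h$ be its centralizer in $G_0$, with Lie algebra $\fh$. Let $P_h$ be the quotient of $\R^2\times G$ by the relations $[x+n,g]=[x,h(n)g]$, marked by $[0,e]$. It carries the flat connection $(\partial_1,\partial_2)$, whose holonomy is $h$.

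The stabilizer $\tH\subset\tG$ of this connection is generated by the translations of $\R^2$ and by $H$, acting by left multiplication on $G$. Thus
$$
\B_\tH=\{v_\tau+Y\}\simeq\Theta\times\fh_\C .
$$
The translation-invariant elements of $\M$ form a copy of $M^h$. We call
$$
Z_h:=\Theta\times\fh_\C\times M^h\subset\B\times\M
$$
the \emph{$h$-twisted sector}. Translations act trivially on it. Hence for $W\subset\Theta\times\fh_\C$ open and invariant,
$$
\rC_\tH(W\times M^h)=\O\big(W;\Omega(M^h)[\beta^{\pm1}]\big)^H,\qquad Q=d-\beta^{-1}\iota_Y .
$$

For a commuting pair $X=(X_1,X_2)$ in $\fh$, write $he^X=(h_1e^{X_1},h_2e^{X_2})$. We use the following facts from \cite[\S2]{BET0} and \cite[\S5.1, \S A.7]{BET}, which extend \cite[Lemma~1.3]{BG}. For all sufficiently small $\epsilon$, and commuting pairs $X,X'$ of norm less than $\epsilon$:
\begin{enumerate}
\item[(a)] the classes $[he^X]$ fill a neighborhood of $[h]$ in $\mathcal C^2[G]$;
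\item[(b)] $g\in G_0$ conjugates $he^X$ to $he^{X'}$ if and only if $g\in H$ and $\mathrm{Ad}_gX=X'$;
\item[(c)] $M^{he^X}$ is the zero set of $X_1$ and $X_2$ in $M^h$.
\end{enumerate}
There is an isomorphism of marked bundles
\begin{equation}\label{eq:iso}
P_{he^X}\to P_h,\qquad[x,g]\mapsto[x,e^{x_1X_1+x_2X_2}g].
\end{equation}
It sends $\partial_j$ to $\partial_j+X_j$. By (b) and (c) it restricts to the embedding
\begin{equation}\label{eq:shift}
Z_{he^X}\to Z_h,\qquad(\tau,Y,m)\mapsto(\tau,Y+X_1-\tau X_2,m).
\end{equation}

Holonomy is a continuous bijection from the flat locus of $\X$ to $\fM$. Its inverse is continuous by (a) and~\eqref{eq:iso}. So we may regard $\fM$ as a closed subspace of $\X$. It has finite covering dimension, since invariant polynomials embed $\mathcal C^2[G]$ in a Euclidean space.

\begin{defn}\label{defn:Dol}
A section of $\Dol_G(M)$ over an open set $U\subset\fM$ is a family of germs
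\begin{equation}\label{eq:germs}
\alpha_{\tau,h}\in\mathop{\rm colim}_{W\ni(\tau,0)}\rD_\tH(W\times M^h),\qquad(\tau,[h])\in U,
\end{equation}
with two properties. The family is invariant under conjugation by $G_0$. Each $\alpha_{\tau,h}$ has a representative whose pullback along~\eqref{eq:shift} represents $\alpha_{\tau',he^X}$ for all $\tau'$ near $\tau$ and all small $X$. The subsheaf obtained by using $\rC_\tH$ in place of $\rD_\tH$ is $\dEll_G(M)$.
\end{defn}

This is the sheaf $\dEll_G(M)$ of~\cite{BET0} and \cite[Appendix~C]{BET}; the two properties are the invariance and analyticity conditions there. By (a)--(c), every germ extends to a local section. So the stalks of the two sheaves are the colimits in~\eqref{eq:germs}.

An invariant form on $\B\times\M$ restricts to each $Z_h$. Since~\eqref{eq:shift} comes from an isomorphism of bundles, these restrictions satisfy Definition~\ref{defn:Dol}. We obtain a map of sheaves of cdgas
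\begin{equation}\label{eq:res}
\Obs_G^{\rm c}(M)|_\fM\longrightarrow\Dol_G(M).
\end{equation}
This is the map in Theorem~\ref{thm:local}. Its composite with~\eqref{eq:constraint} is the map in Theorem~\ref{thm:global}.

\begin{prop}\label{prop:resolution}
The inclusion $\dEll_G(M)\to\Dol_G(M)$ is a quasi-isomorphism into a complex of soft sheaves. Hence $\Gamma(U;\Dol_G(M))\simeq\R\Gamma(U;\dEll_G(M))$ for every open $U\subset\fM$.
\end{prop}

\begin{proof}
On stalks this is Lemma~\ref{lem:dolbeault}, with $W$ a product of invariant balls. Through~\eqref{eq:res}, each term of $\Dol_G(M)$ is a module over the invariant smooth functions on $\B$. These admit partitions of unity by Lemma~\ref{lem:slice}. On a metrizable space of finite dimension, any complex of soft sheaves computes its own hypercohomology.
\end{proof}

\section{Reduction to a compact stabilizer}\label{sec:reduction}

Let $\Y$ be $\A$ or $\A\times\M$, and let $y\in\Y$ be homogeneous, with stabilizers $K\subset\tK$. Let $\fr$ be the $L^2$-orthogonal complement of $\fk$ in $\Lie(\G)$. Then $\fa=\tilde\fk\oplus\fr$ as representations of $\tK$. Accordingly we write $\xi=\xi^\fk+\xi^\fr$ and $\B=\B_\tK\times\fr_\C$.

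Let $S$ be a slice at $y$ as in Lemma~\ref{lem:slice}. It is a convex, $\tK$-invariant neighborhood of $0$ in the normal space to the orbit. Let $\cZ$ be either a point or $\M$. Let $W\subset\B$ be a $\tK$-invariant open set that is stable under $\xi\mapsto\xi^\fk+t\xi^\fr$ for $0\le t\le1$. Put
$$
W_0:=W\cap\B_\tK,\qquad\N:=W\times(y+S)\times\cZ .
$$
Then $\G\cdot\N\simeq\G\times_K\N$ is a $\tG$-invariant open subset of $\B\times\Y\times\cZ$.

\begin{prop}\label{prop:induction}
Restriction to $W_0\times\{y\}\times\cZ$ gives quasi-isomorphisms
$$
\rD_\tG(\G\cdot\N)\to\rD_\tK(W_0\times\cZ),\qquad\rC_\tG(\G\cdot\N)\to\rC_\tK(W_0\times\cZ).
$$
\end{prop}

For finite-dimensional groups and Cartan complexes, this is the induction theorem of Duflo and Vergne~\cite{DV}, and the Koszul homotopy below is the one familiar from that setting. We combine it with a Poincar\'e homotopy in the variable $\bar\xi^\fr$. This lets us avoid solving a $\bar\partial$-equation in infinitely many variables.

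\begin{proof}
\emph{Step 1: Invariant forms as forms on $\N$.}
Let $\pr_E$ be the projection of the complexified tangent bundle onto $E$ along $T^{1,0}\B$. For $\zeta\in\fr_\C$ put $\tilde\zeta:=\pr_E\zeta^\#$. The projection $\pi\colon\G\cdot\N\to\G/K$ does not depend on $\xi$, so $\tilde\zeta$ is $\pi$-related to the vector field generated by $\zeta$ on $\G/K$. Along the fiber $\N$ we get a $\tK$-equivariant splitting
$$
E|_\N=E_\N\oplus\{\tilde\zeta\mid\zeta\in\fr_\C\},\qquad E_\N=T^{0,1}W\oplus T_\C S\oplus T_\C\cZ .
$$
Identify $\tilde\zeta$ with the constant $(1,0)$-vector $\zeta$ on the factor $\fr_\C$ of $\B$. This identifies $E|_\N$ with the involutive subbundle
$$
E':=E_\N\oplus T^{1,0}\fr_\C\subset T_\C\N .
$$
Since $\tG=\G\tK$, the $\tG$-invariant forms on $E$ correspond to the $\tK$-invariant forms on $E'$.

Let $p$ denote the degree of a form in the second summand of $E'$. The exterior derivative of $E'$ is $d_\N+\partial$. Here $d_\N$ differentiates along $E_\N$ and preserves $p$, while $\partial$ is the holomorphic exterior derivative in $\xi^\fr$ and raises $p$ by one.

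\emph{Step 2: The leading part of $Q$.}
We claim that $d_E-d_\N$ strictly raises $p$. Let $\alpha$ have degree $p$. Evaluate Cartan's formula for $d_E\alpha$ on $\pi$-vertical sections of $E$ together with at most $p$ fields $\tilde\zeta$. The bracket of a vertical field with a vertical or projectable field is vertical. So every term in which some $\tilde\zeta$ differentiates, or enters a bracket, evaluates $\alpha$ on fewer than $p$ nonvertical vectors, and vanishes. The remaining terms give $d_\N\alpha$, which proves the claim.

Along $\N$ we have $s=\pr_E(\xi^\fr)^\#+\pr_E(\xi^\fk)^\#$. Under our identification the first summand is the holomorphic Euler field $u$ of $\fr_\C$. The second summand, $w$, lies in $E_\N$. Its $T^{0,1}W$ component is $-[\xi^\fk,\bar\xi]$, and its other components do not depend on $\xi^\fr$. Therefore $[\partial,\iota_w]=0$. In summary,
$$
Q=Q_0+R,\qquad Q_0:=d_\N-\iota_u-\iota_w,
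$$
where $R$ strictly raises $p$.

\emph{Step 3: The homotopy.}
Let $u'$ be the sum of the antiholomorphic Euler field of $\fr_\C$ and the Euler field of $S$. The real vector field $u+u'$ generates the maps $\rho_t\colon\N\to\N$, $0\le t\le1$, that multiply $\xi^\fr$ and the $S$ coordinate by $t$. Define
$$
\kappa:=\iota_{u'}-\partial .
$$
This operator preserves $\tK$-invariance and does not lower $p$. The commutators $[d_\N,\partial]$, $[d_\N,\iota_u]$, $[\partial,\iota_{u'}]$ and $[\partial,\iota_w]$ vanish, and contractions anticommute with each other. Hence
$$
[Q_0,\kappa]=[d_\N,\iota_{u'}]+[\partial,\iota_u]=[d_\N+\partial,\iota_{u+u'}]=L_{u+u'}=:L .
$$
It follows that $[Q,\kappa]=L+R'$, where $R'=[R,\kappa]$ strictly raises $p$.

The restriction map in the statement is a chain map. It is surjective, as one sees by pulling back along the projection $\N\to W_0\times\cZ$. Its kernel is $I=\{\alpha\mid\rho_0^*\alpha=0\}$, which is preserved by $Q$, $\kappa$, $L$ and $R'$. On $I$ the operator $L$ has the inverse
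$$
L^{-1}\alpha=\int_0^1\rho_t^*\alpha\,\frac{dt}{t}.
$$
The integrand is smooth at $t=0$ because $\rho_0^*\alpha=0$, and $L^{-1}$ preserves $p$.

The image of $(L^{-1}R')^j$ has $p\ge j$, so it vanishes in form degrees below $j$. The Neumann series for $(L+R')^{-1}$ is thus a finite sum in each form degree. So $[Q,\kappa]$ is a null-homotopic automorphism of the complex $I$, and $I$ is acyclic.

Finally, since $\G$ acts holomorphically on $\B$ and $\pi$ does not depend on $\xi$, the subalgebra $\rC_\tG$ corresponds to the invariant forms on $E'$ that vanish on $T^{0,1}W$ and are holomorphic in $\xi$. This subspace is preserved by $Q$, $\kappa$, $L^{\pm1}$ and the pullback from $W_0\times\cZ$. The same argument therefore applies to it.
\end{proof}

\section{The localization theorems}\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thm:local}}
We first localize the sections on a fixed flat bundle $P_h$.

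\begin{lem}\label{lem:matter}
Let $W_0\subset\Theta\times\fh_\C$ be a sufficiently small invariant neighborhood of $(\tau_0,0)$. Then $\rD_\tH(W_0\times\M)\to\rD_\tH(W_0\times M^h)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Identify $\phi\in\M$ with the function $f(x)=\phi[x,e]$ from $\R^2$ to $V$. It satisfies $f(x+n)=h(n)^{-1}f(x)$. The $\M$ component of $s$ is $-(v_\tau-Y)f$.

Diagonalize $h$ on $V_\C$. Then $f$ has a Fourier expansion whose frequencies $k$ lie in finitely many cosets of $\Z^2$ in $\R^2$, and $v_\tau$ acts on the $k$th mode by $2\pi i(k_1-\tau k_2)$. For $\tau$ near $\tau_0$ and $k\ne0$, these numbers are bounded away from zero. The operator $Y$ preserves each frequency. So for small $W_0$ the equation $(v_\tau-Y)f=0$ forces $f$ to be constant. In other words, $s$ has no zeros on $W_0\times\M'$, where $\M':=\M\setminus M^h$.

Let $\phi_0\in V^h$ be the constant Fourier mode of $\phi$. Let $\mathcal T\subset\M$ be the set of $\phi$ such that the segment from $\phi$ to $\phi_0$ lies in $\M$. It is an invariant open set that deformation retracts equivariantly onto $M^h$.

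The open cover $\{\mathcal T,\M'\}$ of $\M$ has a smooth partition of unity \cite[16.10]{KM}, which we can average over $\tH$. So there is a Mayer--Vietoris sequence. The complexes of $\M'$ and $\mathcal T\cap\M'$ are acyclic by Lemma~\ref{lem:contract}. Hence restriction from $\M$ to $\mathcal T$ is a quasi-isomorphism. Lemma~\ref{lem:homotopy} finishes the proof.
\end{proof}

\begin{prop}\label{prop:stalk}
The map~\eqref{eq:res} is a quasi-isomorphism on stalks.
\end{prop}

\begin{proof}
Take the point $(\tau_0,[h])$. It is represented on $P_h$ by $\xi_0=v_{\tau_0}$, with $A(\xi_0)=(\partial_1,\partial_2)=:A^0$. We reintroduce an independent connection. Define
$$
J:=\mathop{\rm colim}_{\mathcal W}\rD_\tG(\mathcal W\times\M),
$$
where $\mathcal W$ runs over the invariant open neighborhoods of $(\xi_0,A^0)$ in $\B\times\A$.

Let $q\colon\B\times\A\to\B$ be the projection. We have $q\Delta=\mathrm{id}$, and $\Delta q$ is homotopic to the identity through the maps
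$$
(\xi,A)\mapsto\big(\xi,(1-t)A(\xi)+tA\big).
$$
This homotopy is equivariant, lies over $\B$, and fixes $(\xi_0,A^0)$. For each $\mathcal W$ it therefore carries some smaller invariant neighborhood into $\mathcal W$. By Lemma~\ref{lem:homotopy}, $q^*$ is a quasi-isomorphism from the stalk of $\Obs^{\rm c}_G(M)$ to $J$.

By Lemma~\ref{lem:slice}, the sets $\G\cdot(W\times(A^0+S))$ are cofinal among the $\mathcal W$. Here $S$ is a slice at $A^0$, and $W$ is the product of a neighborhood $W_0$ of $(\tau_0,0)$ with a Sobolev ball in $\fr_\C$. Apply Proposition~\ref{prop:induction} with $\Y=\A$ and $\cZ=\M$, and then Lemma~\ref{lem:matter}. We obtain quasi-isomorphisms
$$
J\longrightarrow\mathop{\rm colim}_{W_0}\rD_\tH(W_0\times\M)\longrightarrow\mathop{\rm colim}_{W_0}\rD_\tH(W_0\times M^h).
$$
Their composite with $q^*$ is the map~\eqref{eq:res} on stalks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
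We apply Lemma~\ref{lem:sheaf} to the closed subset $U\cap\fM$ of $U$, and to the map from $\Obs^{\rm c}_G(M)$ to the pushforward of $\Dol_G(M)$. Both are complexes of soft sheaves, by Lemma~\ref{lem:slice}. By~\eqref{eq:s}, the field $s$ has no zeros over the connections that are not flat. So Lemma~\ref{lem:contract} gives a contracting homotopy of the first complex away from $\fM$, where the second complex vanishes. The hypothesis on stalks is Proposition~\ref{prop:stalk}. Proposition~\ref{prop:resolution} identifies the target with derived sections.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:global}}
Fix $P$ and put $\Y=\A\times\M$. We now localize over $\Y/\tG$, leaving $\xi$ free. Let $\Y_0\subset\Y$ be the set of homogeneous fields. It is closed, being the preimage of the $T'$-fixed set in the Hausdorff space $\Y/\G$.

\begin{lem}\label{lem:nonhom}
There is a $1$-form $\mu\in\rC_\tG(\B\times(\Y\setminus\Y_0))$ with $\iota_s\mu=1$.
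\end{lem}

\begin{proof}
Let $y\notin\Y_0$. By Lemma~\ref{lem:slice}, some smooth $\G$-invariant function on $\Y$ is not constant on $\tG y$. Thus it has a Fourier component $f$, for a nontrivial character of $T'$, with $f(y)\ne0$. On the invariant open set $\{f\ne0\}$ the form $df/f$ is $\tG$-invariant. It satisfies
$$
\iota_s(df/f)=2\pi i(k_1-\tau k_2)
$$
for some nonzero $k\in\R^2$. The right side is holomorphic in $\tau$ and nowhere zero. Divide by it, and patch the resulting forms with an invariant partition of unity on $\Y\setminus\Y_0$.
\end{proof}

\begin{lem}\label{lem:dim}
The space $\Y_0/\tG$ has covering dimension at most $m:=2\dim G+\dim M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stab}, a homogeneous field is fixed by the flows of some flat connection. So it is isomorphic to a translation-invariant field on some $P_{h}$. Such a field has the form
$$
(\partial_1+a_1,\partial_2+a_2,\phi),\qquad(a_1,a_2,\phi)\in\fh\times\fh\times M^h .
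$$
By (b), (c) and~\eqref{eq:iso}, this family for $h$ contains, up to isomorphism, the families for all $he^X$ with $X$ small. Since $\mathcal C^2[G]$ is compact, finitely many families suffice by (a). Hence $\Y_0/\tG$ is a countable union of images of smooth maps $C\to\Y$, where $C$ is a compact cube of dimension at most $m$.

Choose smooth invariant real functions $f_1,f_2,\dots$ on $\Y$ that separate orbits. For a given cube $C$, choose $c_n>0$ so small that $(c_nf_n)_n\colon C\to\ell^2$ is Lipschitz. The image of $C$ in $\Y/\tG$ is homeomorphic to its image in $\ell^2$, which has Hausdorff dimension at most $m$. For separable metric spaces, covering dimension is bounded by Hausdorff dimension. A countable union of closed subsets of dimension at most $m$ has dimension at most $m$. For these two facts see \cite[Chapters~III and~VII]{HW}.
\end{proof}

\begin{prop}\label{prop:hol}
The inclusion $\rC_\tG(\B\times\Y)\to\rD_\tG(\B\times\Y)$ is a quasi-isomorphism.
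\end{prop}

\begin{proof}
Letting an invariant open subset of $\Y$ vary makes both sides into complexes of sheaves on $\Y/\tG$. Their terms are modules over the invariant smooth functions on $\Y$, so they are soft. Away from $\Y_0/\tG$ both complexes have contracting homotopies, by Lemmas~\ref{lem:nonhom} and~\ref{lem:contract}.

Let $y\in\Y_0$, and let $S$ be a slice at $y$. Proposition~\ref{prop:induction}, with $W=\B$ and $\cZ=\pt$, shows that over the tube $\G\cdot(y+S)$ the inclusion is quasi-isomorphic to
$$
\rC_\tK(\B_\tK)\longrightarrow\rD_\tK(\B_\tK).
$$
By Lemma~\ref{lem:stab}, $\B_\tK\simeq\Theta\times\fk_\C$ is Stein. So this map is a quasi-isomorphism by Lemma~\ref{lem:dolbeault}. The tubes form a neighborhood basis, so the inclusion is a quasi-isomorphism on the stalk at $y$. Lemmas~\ref{lem:dim} and~\ref{lem:sheaf} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
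The map in the theorem is the composite
$$
\Obs_G(M)\longrightarrow\prod_P\rD_\tG(\B\times\A\times\M)\xrightarrow{\ \Delta^*\ }\Obs_G^{\rm c}(M)(\X)\longrightarrow\Gamma(\fM;\Dol_G(M)).
$$
The first arrow is a quasi-isomorphism by Proposition~\ref{prop:hol}. The second is one by Lemma~\ref{lem:homotopy}, applied to the linear homotopy in the proof of Proposition~\ref{prop:stalk}. The third is one by Theorem~\ref{thm:local}. Naturality and equivariance were noted in~\S\ref{sec:fields}.
\end{proof}

\subsection{Arbitrary targets}
The definition of $\dEll_G(M)$ uses the embedding of $M$ in a representation, but the definition of $\Obs_G(M)$ does not. For an arbitrary $G$-manifold, choose a proper invariant smooth function $f\ge0$. Each $M_n:=\{f<n\}$ is relatively compact, so it embeds in a representation by the Mostow--Palais theorem.

\begin{cor}\label{cor:anyM}
For every $G$-manifold $M$ we have
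$$
\Obs_G(M)\simeq\mathop{\rm holim}_n\R\Gamma(\fM;\dEll_G(M_n)).
$$
\end{cor}

\begin{proof}
The open sets $\{\varphi\mid\max\varphi<n\}$ cover $C^\infty(T,\R)$. Choose a subordinate smooth partition of unity \cite[16.10]{KM} and average it over translations. Pulling back along $\phi\mapsto f\circ\phi$ gives an invariant partition of unity subordinate to the increasing cover of $\M$ by the sets $\Map_G(P,M_n)$. So the sequence
$$
0\to\Obs_G(M)\to\prod_n\Obs_G(M_n)\xrightarrow{1-\mathrm{shift}}\prod_n\Obs_G(M_n)\to0
$$
is exact. Now apply Theorem~\ref{thm:global} to each $M_n$.
\end{proof}

\section{Anomalies and twisted elliptic cohomology}\label{sec:twists}

\begin{defn}\label{defn:twist}
A \emph{twist} assigns to each marked bundle a $\tG$-equivariant line bundle $\cL\to\A$ with an invariant connection $\nabla$, such that:
\begin{enumerate}
\item for some invariant symmetric bilinear form $b$ on $\fg_\C$, the curvature of $\nabla$ is
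$$
\varpi(a,a')=\int_T\big(b(a_1,a_2')-b(a_1',a_2)\big);
$$
\item if $\eta\in\fa$ is horizontal for $A$, then the Lie derivative of sections along $\eta$ agrees at $A$ with $\nabla_{\eta^\#}$.
\end{enumerate}
\end{defn}

\begin{ex}
A class in $H^4(BG;\Z)$ determines a Chern--Simons line bundle with connection over $\A$. It is equivariant for all automorphisms of $P$ that cover orientation-preserving diffeomorphisms~\cite{Freed,FP}. Its curvature has the form (1). Its moment map, the difference of the two derivatives in (2), is a multiple of $\int_Tb(\eta^{\rm vert},F_A)$. Here $\eta^{\rm vert}$ is the vertical part of $\eta$ with respect to $A$. So this bundle is a twist.
\end{ex}

Pull $\cL$ back along $\xi\mapsto A(\xi)$. We define the twisted complexes by using invariant $\cL$-valued forms, and by replacing $d_E$ with the covariant derivative $d_E^\nabla$. The next lemma shows that this makes sense, and that $\cL$ is holomorphic on $\B$.

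\begin{lem}\label{lem:trivial}
For each $A^0\in\A$ there is an isomorphism $\cL\simeq\B\times\cL_{A^0}$ over $\B$ that carries $d_E^\nabla$ to $d_E$ and is equivariant for the stabilizer of $A^0$. Moreover, $Q^2=0$ on invariant $\cL$-valued forms.
\end{lem}

\begin{proof}
Write $a=A-A^0$. Parallel transport along rays from $A^0$ gives an equivariant trivialization in which $\nabla=d+\frac12\varpi(a,da)$. Along $E$ we have $d\tau=0$ and $da_1=\tau\,da_2$. Hence on $E$,
$$
\tfrac12\varpi(a,da)=\tfrac12\int_Tb(a_1-\tau a_2,da_2)=d_E\psi,\qquad\psi:=\tfrac12\int_Tb(a_1-\tau a_2,a_2).
$$
The function $\psi$ is invariant under the stabilizer of $A^0$. Multiplying the trivializing section by $e^{-\psi}$ proves the first claim.

For a form $\alpha$ and a section $e$ of $\cL$, we now have
$$
-Q^2(\alpha\otimes e)=L_s\alpha\otimes e+\alpha\otimes\nabla_se .
$$
Consider a point where $\xi=\xi_0$. The element $\xi_0$ is a complex combination of vector fields that are horizontal for $A(\xi_0)$. By condition (2) and the proof of Lemma~\ref{lem:Q2}, the right side at that point is the Lie derivative of $\alpha\otimes e$ along $\xi_0$. This vanishes on invariant forms.
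\end{proof}

The twisted sheaves $\dEll_G(M;\cL)\subset\Dol_G(M;\cL)$ are given by Definition~\ref{defn:Dol}, with $\tH$-invariant $\cL$-valued germs. The isomorphisms~\eqref{eq:iso} supply the transition maps. The restriction maps are defined as before.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The twisted complexes are differential graded modules over the untwisted ones. So the partitions of unity and the contracting homotopies of Lemma~\ref{lem:contract} act on them. Lemma~\ref{lem:homotopy} holds because $\cL$ is pulled back from $\B$ and the homotopies lie over $\B$.

The remaining ingredients are Lemma~\ref{lem:dolbeault}, Proposition~\ref{prop:induction} and Lemma~\ref{lem:matter}. In each, a compact group $\tK$ or $\tH$ fixes a connection $A^0$. Trivialize $\cL$ at $A^0$ by Lemma~\ref{lem:trivial}. Invariant $\cL$-valued forms on $W\times\Y$, on $\N$ and on $W_0\times\M$ then become scalar forms that transform by a fixed character of that group.

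In Step~2 of Proposition~\ref{prop:induction}, Cartan's formula shows as before that the part of $d_E^\nabla$ preserving $p$ is the derivative along $E_\N$. In our trivialization this is $d_\N$. Every operator in the three proofs commutes with the compact group, and averaging can be weighted by a character. So these proofs apply, and with them the proofs of Propositions~\ref{prop:resolution}, \ref{prop:stalk} and~\ref{prop:hol} and of the two theorems.
\end{proof}

\appendix

\section{Slices and soft sheaves}\label{app}

Let $\Y$ be an invariant open subset of $\A\times\Map_G(P,V)$, where $V=0$ is allowed. Let $y\in\Y$ have stabilizer $K\subset\G$. Write $d_y\zeta=\zeta^\#(y)$ for $\zeta\in\Lie(\G)$, and let $\|\cdot\|_k$ be the $L^2_k$ norm defined by the connection of $y$. By a \emph{slice} at $y$ we mean a set
$$
S=\{\sigma\in\ker d_y^*\mid\|\sigma\|_k<\delta\},
$$
with $k\ge2$ and $\delta$ sufficiently small. It is preserved by the stabilizer of $y$ in $\tG$.

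\begin{lem}\label{lem:slice}
The map $\G\times_KS\to\Y$, $[g,\sigma]\mapsto g(y+\sigma)$, is a diffeomorphism onto an open set. These tubes form a basis of $\G$-invariant neighborhoods of $y$. The spaces $\Y/\G$ and $\Y/\tG$ are separable and metrizable. Every open cover of either has a subordinate partition of unity that is smooth on $\Y$. The same holds for $\B/\tG=\Theta\times\A/\tG$.
\end{lem}

\begin{proof}
This is the standard slice theorem; see \cite[\S4.2]{DK} for Sobolev connections and \cite{Diez} for smooth ones. We recall the argument, to include the sections.

The operator $d_y^*d_y$ is a Laplacian plus a term of order zero, and it is invertible on $\fr=\fk^\perp$. An equation $gy'=y''$ expresses the derivative of $g$ bilinearly in $g$ and the two connections. So $L^2_k$ bounds on $y'$ and $y''$ give $L^2_{k+1}$ bounds on $g$, and $L^2_k$ convergence gives $L^2_{k+1}$ convergence along a subsequence. In particular the $L^2_3$ gauge group acts properly on the $L^2_2$ fields. The inverse function theorem now gives the first claim for these completions.

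The gauge condition $d_y^*(g^{-1}y'-y)=0$ is an elliptic equation for $g$. Hence $g$ is of class $L^2_{k+1}$ whenever $y'$ is of class $L^2_k$. By elliptic regularity, its linearization $d_y^*d_{y+\sigma}$ remains invertible on $\fr$ in each Sobolev degree. So the inverse map is smooth in every Sobolev degree, and therefore smooth for the $C^\infty$ topology. The tubes form a basis because the norms $\|\cdot\|_k$ define that topology.

The bounds on $g$ and weak compactness show that the part of a tube with $\|\sigma\|_k\le\delta'$ is closed for $\delta'<\delta$. So a cutoff function of $\|\sigma\|_k^2$ extends by zero to a smooth $\G$-invariant function. Averaging over $T'$ gives $\tG$-invariant bump functions. The quotients are thus regular, Hausdorff and second countable, and they have smooth bump functions. This implies the remaining claims \cite[16.10]{KM}.
\end{proof}

\begin{lem}\label{lem:sheaf}
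Let $X$ be a metrizable space and $Z\subset X$ a closed subset of finite covering dimension. Let $\K\to\K'$ be a map of possibly unbounded complexes of soft sheaves that is a quasi-isomorphism on the stalks at points of $Z$. Suppose that on $X\setminus Z$ each complex has a contracting homotopy consisting of maps of sheaves. Then $\K(X)\to\K'(X)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By softness, $\K(X)\to\Gamma(Z;\K|_Z)$ is surjective. Its kernel consists of the sections that vanish near $Z$. The contracting homotopy does not increase supports, so this kernel is acyclic. The same holds for $\K'$, so we may assume that $X=Z$.

The cone of $\K\to\K'$ is then an exact complex of soft sheaves. Let $\mathcal J^n$ be its sheaves of cocycles. The cohomology of its global sections in degree $n$ is
$$
H^1(Z;\mathcal J^{n-1})\simeq H^2(Z;\mathcal J^{n-2})\simeq\cdots .
$$
This is zero, because sheaf cohomology on $Z$ vanishes in degrees above the covering dimension \cite[II.5.12]{Godement}.
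\end{proof}

\end{document}
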